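\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\riso}{\cong_{\mathrm{Ref}}}
\newcommand{\intv}[1]{[\![#1]\!]}
\newcommand{\jg}[1]{\big(\begin{smallmatrix}#1\end{smallmatrix}\big)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Generalized $J$-groups, shifts and planar surfaces]{Generalized $J$-groups, shifts of a free group and planar surfaces}
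\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garnier and Haladjian proved that finitely generated generalized $J$-groups, reduced $J$-groups, torsion quotients of $J$-braid groups and torsion quotients of torus necklaces form a single family of groups with reflections. Their proof distinguishes five families of parameters and treats the last one by computer.

We give a short and self-contained proof, which also recovers the explicit parameters. It rests on two observations. The $J$-braid group $\B_*^*(n,m)$ is an extension of a free group by two commuting shifts. The generalized $J$-groups which this description does not reach are governed by a simply connected surface, and they are parent groups or infinitely generated according as this surface is a sphere or a plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Finite real reflection groups are the finite members of a family defined by presentations, the Coxeter groups. Achar and Aubert \cite{AA} found a family playing the same role for complex reflection groups of rank two, the $J$-groups. Gobet \cite{Gobet} recognized some $J$-groups as quotients of torus knot groups. Haladjian then gave presentations for a larger class \cite{H1}, attached $J$-braid groups to it \cite{H2}, and identified these with the groups of certain links, the torus necklaces \cite{H3}. The following setting, due to Garnier and Haladjian \cite{GH}, contains all these constructions.

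\begin{definition}[\textbf{Generalized $J$-groups}]\label{def:J}
For $p\geqslant 1$, put
\[G_p:=\langle s_1,\dots,s_p\mid s_1s_2\cdots s_p=s_2\cdots s_ps_1=\dots=s_ps_1\cdots s_{p-1}\rangle.\]
Let $K=(k_1,\dots,k_p)$ have entries in $\N_{\geqslant2}\cup\{\infty\}$, and let $K'=(k_1',\dots,k_p')$ consist of positive integers with $k_i'\mid k_i$ (no condition if $k_i=\infty$). Imposing $s_i^{k_i}=1$ in $G_p$ for every finite $k_i$ gives the \emph{parent group} $J(K)$. Its smallest normal subgroup containing all the $s_i^{k_i'}$ is the \emph{generalized $J$-group} $J\binom K{K'}$. The \emph{reflections} of this subgroup are the nontrivial powers of the $J(K)$-conjugates of the $s_i^{k_i'}$. It is \emph{reduced} if the $k_i'$ are pairwise coprime and at most two of them exceed $1$.
\end{definition}

A torsion quotient of a $J$-braid group or of a link is obtained by killing powers of the generators or of the meridians, and it also has a natural set of reflections (see Sections \ref{sec:reminders} and \ref{sec:reminders_links}). An isomorphism which matches the sets of reflections is a \emph{reflection isomorphism}, written $\riso$. The aim of this article is to give a short proof of the following result.

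\begin{theorem}[{\cite[Theorem 1.13]{GH}}]\label{thm:main}
Up to reflection isomorphism, the four families below are the same:
\begin{enumerate}[(i)]
\item nontrivial finitely generated generalized $J$-groups;
\item nontrivial reduced $J$-groups;
\item torsion quotients of $J$-braid groups;
\item torsion quotients of torus necklaces.
\end{enumerate}
\end{theorem}

The exclusion of the trivial group $J\binom KK$ is implicit in \cite{GH}. It is needed because the exponents of a torsion quotient are at least $2$.

In \cite{GH}, the inclusion of (iii) in (ii) comes from two Reidemeister--Schreier computations. Coxeter groups and Fuchsian groups are used to decide finite generation and to compute the centralizers of reflections. The finitely generated groups are then sorted into five families, the last of which requires a list of $122$ words checked with \texttt{GAP}. The equality of (iii) and (iv) is taken from \cite{H3}. We use none of these results. Apart from covering spaces and van Kampen's theorem, our proof of Theorem \ref{thm:main} only needs the fact that a simply connected surface without boundary is a sphere or a plane.

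\vspace{1em}
Section \ref{sec:prelim} moves the problem from $J(K)$ to $G_p$. In Section \ref{sec:braid}, a change of basis shows that the $J$-braid group $\B_*^*(n,m)$ is a semidirect product $\Phi\rtimes\Z^2$, where $\Phi$ is free on a basis indexed by $\Z$ and $\Z^2$ acts by shifts. The embedding theorem of \cite{GH} then amounts to passing to a sublattice of $\Z^2$ (Theorem \ref{thm:embedding}). This deals with the tuples $K'$ having at most two entries greater than $1$. All other tuples are treated at once in Section \ref{sec:surface}.

\begin{theorem}[Propositions \ref{prop:plane} and \ref{prop:sphere}]
Suppose that $K\neq K'$ and that at least three entries of $K'$ exceed $1$. Let $D$ be the order of $\langle a_1,\dots,a_p\mid a_1\cdots a_p=1,\ a_i^{k_i'}=1\rangle$.
\begin{itemize}
\item If $D=\infty$, then $J\binom K{K'}$ is not finitely generated.
\item If $D<\infty$, then $J\binom K{K'}\riso J(L)$, where the tuple $L$ consists of $D/k_i'$ copies of $k_i/k_i'$ for each $i$.
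\end{itemize}
\end{theorem}

Finally, in Section \ref{sec:links} we read the same semidirect product off the complement of a torus necklace, and we deduce Theorem \ref{thm:main}. Along the way we recover the explicit parameters of \cite[Theorems 1.7 and 5.2]{GH} and the criterion for finite generation of \cite[Theorem 1.3]{GH}. The results of \cite{GH} on centers, on finite groups and on classification are separate from Theorem \ref{thm:main}, and we do not revisit them.

\vspace{1em}
Several of our ingredients have precedents.
\begin{itemize}
\item Generators indexed by $\Z$ and shifted by conjugation occur in Oka's presentations of groups of plane curves \cite{Oka}. Proposition \ref{prop:link} is due to Haladjian \cite[Theorem 4.7]{H3}, who uses the Artin representation. The same link groups were also computed by Argyres and Kulkarni \cite{AK}.
\item The description of subgroups of Fuchsian groups through their signatures is classical \cite{Singerman,HKS}. Proposition \ref{prop:plane} is close to Greenberg's theorem on finitely generated normal subgroups of Fuchsian groups \cite{Greenberg}.
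\item For the parameters $(2,3,5)$, Garnier and Haladjian already work modulo the center and look for generating reflections with central product \cite[Lemmas 5.12 and 5.14]{GH}. When $p=3$ they find these topologically, from the arrangement of $G_{19}$ \cite[Lemma 5.11]{GH}. Here the boundary of a surface supplies such reflections for all parameters. The use of a central element to compare conjugacy classes also appears in \cite[Lemma 4.19]{GH}.
\end{itemize}

\section{Preliminaries on generalized $J$-groups}\label{sec:prelim}

\subsection{Conventions}
We write $\Cl_G(g)$ for the set of conjugates of $g$ by elements of $G$, and $d\cdot K$ for the concatenation of $d$ copies of a tuple $K$. Powers may have negative exponents. We agree that $g^\infty=1$, and that $n\infty=\infty/n=\infty$ for a positive integer $n$.

The relations of $G_p$ say exactly that $\zeta:=s_1\cdots s_p$ is central. This has two consequences, which we use freely.
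\begin{itemize}
\item Killing a generator of $G_p$ gives $G_{p-1}$. We may therefore allow columns $\binom11$ in $\binom K{K'}$, and delete them at will.
\item The substitution $(s_i,s_{i+1})\mapsto(s_is_{i+1}s_i^{-1},s_i)$ is an automorphism of the free group which fixes $\zeta$. It thus induces an automorphism of $G_p$, which exchanges the conjugacy classes of $s_i$ and $s_{i+1}$ and fixes the other generators. Hence the order of the columns does not affect $J\binom K{K'}$ up to reflection isomorphism.
\end{itemize}

\subsection{Removing the torsion}
In this section we fix $K$ and $K'$ as in Definition \ref{def:J}. We put $G:=G_p$, and we let $H$ be the normal closure of $\{s_1^{k_1'},\dots,s_p^{k_p'}\}$ in $G$.

\begin{definition}[\textbf{Complete system}]
A family $(t_j)$ of elements of $H$, in which each $t_j$ is given a \emph{type} $\iota(j)\in\intv{1,p}$, is a \emph{complete system} if
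\[\Cl_G(s_i^{k_i'})=\bigcup_{\iota(j)=i}\Cl_H(t_j)\qquad\text{for all }i\in\intv{1,p}.\]
\end{definition}

\begin{lemma}\label{lem:torsion}
Let $(t_j)$ be a complete system, and put $\ell_j:=k_{\iota(j)}/k'_{\iota(j)}$. Then $J\binom K{K'}$ is the quotient of $H$ by the relations $t_j^{\ell_j}=1$. Its reflections are the nontrivial powers of the conjugates, within this quotient, of the images of the $t_j$.
\end{lemma}
\begin{proof}
The kernel $U$ of $G\to J(K)$ is generated by the elements $g^{k_i/k_i'}$ with $i\in\intv{1,p}$ and $g\in\Cl_G(s_i^{k_i'})$. So $U$ is the normal closure in $H$ of the $t_j^{\ell_j}$, and $J\binom K{K'}=H/U$. The reflections are by definition the nontrivial powers of the images of the same elements $g$.
\end{proof}

\section{$J$-braid groups as semidirect products}\label{sec:braid}

In this section we fix positive integers $n,m$ with gcd $d$, and we write $m=qn+r$ with $0\leqslant r<n$.

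\subsection{Reminders on $J$-braid groups and torsion quotients}\label{sec:reminders}
Following \cite{H2,GH}, the group $\B_*^*(n,m)$ has generators $x_1,\dots,x_n,y,z$. With $\delta:=x_1\cdots x_ny$, its relations are $\delta z=z\delta$ and
\begin{equation}\label{eq:braid}
\begin{aligned}
x_{i+1}\cdots x_nyz\delta^{q-1}x_1\cdots x_{i+r}&=x_i\cdots x_nyz\delta^{q-1}x_1\cdots x_{i+r-1},\\
x_{i+1}\cdots x_nyz\delta^{q}x_1\cdots x_{i+r-n}&=x_i\cdots x_nyz\delta^{q}x_1\cdots x_{i+r-n-1},
\end{aligned}
\end{equation}
the first line for $1\leqslant i\leqslant n-r$ and the second for $n-r<i\leqslant n$. The other \emph{$J$-braid groups} $\B^*(n,m)$, $\B_*(n,m)$ and $\B(n,m)$ are obtained by killing $y$, $z$ and both of them, respectively.

\begin{definition}[\textbf{Torsion quotients}]
For $K\in(\N_{\geqslant2}\cup\{\infty\})^d$ and $b,c\in\N_{\geqslant1}\cup\{\infty\}$, let $\B_*^*(n,m;K,b,c)$ be the quotient of $\B_*^*(n,m)$ by the relations
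\[x_1^{k_1}=\dots=x_d^{k_d}=y^b=z^c=1.\]
These groups are the \emph{torsion quotients of $J$-braid groups}. Their \emph{reflections} are the nontrivial powers of the conjugates of the generators.
\end{definition}

The cases $b=1$, $c=1$ and $b=c=1$ are the torsion quotients of the three other kinds of $J$-braid groups. They are denoted in \cite{GH} by $\B^*(n,m;K,c)$, $\B_*(n,m;K,b)$ and $\B(n,m;K)$.

\subsection{A change of basis}
Let $\Phi$ be the free group on symbols $e_i$, $i\in\Z$.

\begin{proposition}[\textbf{Shift decomposition}]\label{prop:shift}
We have $\B_*^*(n,m)=\Phi\rtimes\langle\delta,z\rangle$, where $\langle\delta,z\rangle\cong\Z^2$ acts by
\begin{equation}\label{eq:shift}
\delta e_i\delta^{-1}=e_{i+n},\qquad z^{-1}e_iz=e_{i+m}\qquad(i\in\Z).
\end{equation}
In this decomposition $x_i\in\Cl_\Phi(e_i)$ for $i\in\intv{1,n}$, and $y=(e_n\cdots e_1)^{-1}\delta$.
\end{proposition}
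\begin{proof}
In the free group on $x_1,\dots,x_n,y,z$, put $w_i:=x_1\cdots x_i$ for $i\in\intv{0,n}$ and
\[e_i:=w_iw_{i-1}^{-1}=w_{i-1}x_iw_{i-1}^{-1}\qquad(1\leqslant i\leqslant n).\]
Then $w_i=e_i\cdots e_1$ and $y=w_n^{-1}\delta$, and $(e_1,\dots,e_n,\delta,z)$ is another basis. We define $e_i$ for all $i\in\Z$ by the rule $e_{i+n}=\delta e_i\delta^{-1}$.

Let $i\in\intv{1,n}$, and write $i+m=hn+j$ with $j\in\intv{1,n}$. We have $x_{i+1}\cdots x_ny=w_i^{-1}\delta$. Given that $\delta z=z\delta$, the relation of index $i$ in \eqref{eq:braid} therefore reads
\[w_i^{-1}z\delta^hw_j=w_{i-1}^{-1}z\delta^hw_{j-1}.\]
This is equivalent to $z\delta^he_j=e_iz\delta^h$, that is, to $z^{-1}e_iz=e_{i+m}$. Conjugating by powers of $\delta$ gives the last relation for every $i\in\Z$. Thus $\B_*^*(n,m)$ is presented by the generators $\delta$, $z$, $(e_i)_{i\in\Z}$ and the relations $\delta z=z\delta$ and \eqref{eq:shift}. This is a presentation of the semidirect product.
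\end{proof}

In particular, conjugacy classes in $\B_*^*(n,m)$ satisfy
\begin{equation}\label{eq:classes}
\Cl_{\B_*^*(n,m)}(e_i)=\bigcup_{j\equiv i\ (\mathrm{mod}\ d)}\Cl_\Phi(e_j).
\end{equation}

\subsection{The embedding theorem}

\begin{theorem}[\textbf{Passing to a sublattice}]\label{thm:embedding}
Let $p\geqslant1$, let $K\in(\N_{\geqslant2}\cup\{\infty\})^p$ and let $b,c\in\N_{\geqslant1}\cup\{\infty\}$. Then
\[J\jg{K&bn&cm\\p\cdot1&n&m}\riso\B_*^*(pn,pm;d\cdot K,b,c).\]
\end{theorem}
\begin{proof}
The relations of $\B_*^*(p,p)$ equate the cyclic permutations of the word $x_1\cdots x_pyz$. Hence
\[G:=G_{p+2}=\B_*^*(p,p)=\Phi\rtimes\langle\delta,z\rangle,\qquad(s_1,\dots,s_{p+2})=(x_1,\dots,x_p,y,z).\]
The normal closure of $x_1,\dots,x_p$ is $\Phi$, and $y\equiv\delta$ modulo $\Phi$. So the normal closure of $x_1,\dots,x_p,y^n,z^m$ is
\[H=\Phi\rtimes\langle\delta^n,z^m\rangle.\]
As $\delta^ne_i\delta^{-n}=e_{i+pn}$ and $z^{-m}e_iz^m=e_{i+pm}$, Proposition \ref{prop:shift} identifies $H$ with $\B_*^*(pn,pm)$. The defining generators of the latter group become $\Phi$-conjugates of $e_1,\dots,e_{pn}$, followed by
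\[(e_{pn}\cdots e_1)^{-1}\delta^n=\big((e_p\cdots e_1)^{-1}\delta\big)^n=y^n\qquad\text{and}\qquad z^m.\]

By Lemma \ref{lem:torsion}, it remains to see that $(e_1,\dots,e_{pd},y^n,z^m)$ is a complete system, with types $(d\cdot(1,\dots,p),p+1,p+2)$. Let $i\in\intv{1,p}$. Applying \eqref{eq:classes} to $G$ and to $H$ shows that $\Cl_G(x_i)$ is the union of the $\Cl_H(e_j)$ with $j\in\intv{1,pd}$ and $j\equiv i$ modulo $p$. Next, the element $\zeta=\delta z$ is central, and $G=\Phi\langle y,\zeta\rangle=\Phi\langle z,\zeta\rangle$. Every $G$-conjugate of $y^n$ or of $z^m$ is therefore a conjugate by an element of $\Phi\subset H$.
\end{proof}

Replacing $(p,n,m)$ with $(d,n/d,m/d)$ gives the four isomorphisms of \cite[Theorem 1.7]{GH}.

\begin{corollary}[\textbf{Torsion quotients are reduced $J$-groups}]\label{cor:reduced}
With $n':=n/d$ and $m':=m/d$, every torsion quotient satisfies
\[\B_*^*(n,m;K,b,c)\riso J\jg{K&bn'&cm'\\d\cdot1&n'&m'}.\]
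\end{corollary}

Taking instead $n=m=b=c=1$, we see that parent groups are torsion quotients:
\begin{equation}\label{eq:parent}
J(K)\riso\B(p,p;K)\qquad\text{for }K\in(\N_{\geqslant2}\cup\{\infty\})^p.
\end{equation}

\section{Generalized $J$-groups and planar surfaces}\label{sec:surface}

In this section we fix $K$ and $K'$ as in Definition \ref{def:J}, and we keep the notation $G$, $H$, $\zeta$ of Section \ref{sec:prelim}. Our goal is the converse of Corollary \ref{cor:reduced}.

\begin{theorem}[\textbf{Finitely generated groups are torsion quotients}]\label{thm:converse}
If $J\binom K{K'}$ is nontrivial and finitely generated, then it is reflection isomorphic to a torsion quotient of a $J$-braid group.
\end{theorem}

In Sections \ref{sec:cover} to \ref{sec:sphere}, we assume that at least three entries of $K'$ exceed $1$.

\subsection{A simply connected surface}\label{sec:cover}
Consider the group
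\[F:=G/\langle\zeta\rangle=\langle a_1,\dots,a_p\mid a_1\cdots a_p=1\rangle.\]
The image $M$ of $H$ in $F$ is the normal closure of the $a_i^{k_i'}$. We put $\Gamma:=F/M$. The next lemma and its proof are classical.

\begin{lemma}\label{lem:order}
The image of $a_i$ in $\Gamma$ has order $k_i'$.
\end{lemma}
\begin{proof}
We may assume that $k_i'>1$. By killing all generators except $a_i$ and two others with $k_j'>1$, we reduce to the case where $p=3$ and $k_1',k_2',k_3'>1$. Put $\lambda_j:=\exp(\pi\sqrt{-1}/k_j')$ and
\[A:=\begin{pmatrix}\lambda_1&1\\0&\lambda_1^{-1}\end{pmatrix},\qquad B:=\begin{pmatrix}\lambda_2&0\\\tau&\lambda_2^{-1}\end{pmatrix},\]
where $\tau\in\C$ is chosen so that $\operatorname{tr}(AB)=\lambda_1\lambda_2+(\lambda_1\lambda_2)^{-1}+\tau$ equals $\lambda_3+\lambda_3^{-1}$. The matrices $A$, $B$, $(AB)^{-1}$ have eigenvalues $\lambda_j\neq\lambda_j^{-1}$, for $j=1,2,3$ respectively. Their images in $\mathrm{PSL}_2(\C)$ thus have orders $k_1',k_2',k_3'$, and their product is $1$.
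\end{proof}

We view $F$ as the fundamental group of an oriented sphere $\Sigma$ with $p$ open discs removed, where $a_i$ is freely homotopic to the $i$-th oriented boundary circle $C_i$. Let $X\to\Sigma$ be the regular covering with $\pi_1(X)=M$, and give $X$ the lifted orientation. A boundary component of $X$ has \emph{type $i$} if it lies over $C_i$. By Lemma \ref{lem:order}, such a component is a circle which covers $C_i$ with degree $k_i'$, and there are $|\Gamma|/k_i'$ of them.

The conjugates of $a_i^{k_i'}$ in $F$ are represented by the loops which follow a path from the base point to $C_i$, turn $k_i'$ times around $C_i$, and return along the same path. Lifting these loops to $X$, we obtain:
\begin{equation}\label{eq:boundary}
\parbox{0.82\textwidth}{\itshape The set $\Cl_F(a_i^{k_i'})$ consists of the elements of $M$ which are freely homotopic in $X$ to an oriented boundary circle of type $i$.}
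\end{equation}

Let $\widehat X$ be the surface obtained by gluing a disc along each boundary circle of $X$. The elements in \eqref{eq:boundary} generate $M$, so $\widehat X$ is simply connected. Now a simply connected (second countable) surface without boundary is homeomorphic to the sphere if it is compact, and to the plane otherwise \cite[Chapter I]{AS}. Hence $\widehat X$ is a sphere if $\Gamma$ is finite, and a plane if $\Gamma$ is infinite.

\subsection{The case of the plane}

\begin{proposition}[\textbf{Infinite generation}]\label{prop:plane}
If $\Gamma$ is infinite and $K\neq K'$, then $J\binom K{K'}$ is not finitely generated.
\end{proposition}
\begin{proof}
Choose $i$ such that $\ell:=k_i/k_i'>1$. The centers of the discs glued along circles of type $i$ form an infinite subset $P$ of the plane $\widehat X$, and every compact set contains only finitely many points of $P$. The winding numbers around these points thus define a morphism
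\[\omega:M=\pi_1(X)\longrightarrow\bigoplus_P\Z/\ell\Z,\]
where $\Z/\infty\Z$ means $\Z$. It sends a boundary circle of type $i$ to the corresponding basis vector, up to sign, and it sends the boundary circles of other types to $0$. So $\omega$ is onto, and by \eqref{eq:boundary} it kills every $F$-conjugate of every $a_j^{k_j}$. The composite of $H\to M$ with $\omega$ therefore factors through $J\binom K{K'}$. Its image is an infinite direct sum of nontrivial groups, which is not finitely generated.
\end{proof}

\subsection{The case of the sphere}\label{sec:sphere}

\begin{proposition}[\textbf{Lifting the boundary}]\label{prop:sphere}
If $\Gamma$ has finite order $D$, then $J\binom K{K'}\riso J(L)$, where $L$ consists of $D/k_i'$ copies of $k_i/k_i'$ for each $i\in\intv{1,p}$. Moreover, $H$ has finite index in $G$.
\end{proposition}
\begin{proof}
The surface $X$ is a sphere with $N:=\sum_iD/k_i'$ open discs removed. Hence
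\begin{equation}\label{eq:M}
M=\langle\gamma_1,\dots,\gamma_N\mid\gamma_1\cdots\gamma_N=1\rangle,
\end{equation}
where $\gamma_j$ is freely homotopic to the $j$-th oriented boundary circle of $X$. Let $\iota(j)$ be the type of this circle. For $i=\iota(j)$, Statement \eqref{eq:boundary} lets us choose a lift $t_j\in\Cl_G(s_i^{k_i'})$ of $\gamma_j$. The subgroup $H_0:=\langle t_1,\dots,t_N\rangle$ of $H$ maps onto $M$.

Call \emph{length} the morphism $G\to\Z$ which sends every $s_i$ to $1$. Since $\zeta$ has length $p\neq0$, an element of $G$ is determined by its length and its image in $F$. We apply this remark twice.

First, let $g\in\Cl_G(s_i^{k_i'})$. By \eqref{eq:boundary}, the image of $g$ is conjugate in $M$ to some $\gamma_j$ with $\iota(j)=i$. So there is $h\in H_0$ such that $g$ and $ht_jh^{-1}$ have the same image in $F$. Both have length $k_i'$, hence $g=ht_jh^{-1}$. This proves that $H=H_0$ and that $(t_j)$ is a complete system.

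Second, $t_1\cdots t_N$ has trivial image in $F$ and length $\sum_i(D/k_i')k_i'=pD$. Hence
\[t_1\cdots t_N=\zeta^D.\]
This element is central, so sending the $j$-th generator of $G_N$ to $t_j$ defines a surjective morphism $\varphi:G_N\to H$. By \eqref{eq:M}, the kernel of the composite $G_N\to H\to M$ is the cyclic group generated by the product of the generators of $G_N$. As $\varphi$ sends this product to $\zeta^D$, which has infinite order, $\varphi$ is an isomorphism. Lemma \ref{lem:torsion} now gives $J\binom K{K'}\riso J(L)$.

The last claim holds because $H\langle\zeta\rangle$ has index $D$ in $G$ and $\zeta^D\in H$.
\end{proof}

\subsection{The general case}
The tuple $K'$ is now arbitrary.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
If $p\geqslant3$ and at most two entries of $K'$ exceed $1$, we permute the columns so that $K'=(1,\dots,1,n,m)$, and we apply Theorem \ref{thm:embedding}.

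In the other cases, $J\binom K{K'}\riso J(L)$ for some tuple $L$. Indeed, if $p\leqslant2$, then $J(K)$ is the direct product of the cyclic groups $\langle s_i\rangle$, and we take $L=(k_i/k_i')_i$. If at least three entries of $K'$ exceed $1$, then $\Gamma$ is finite by Proposition \ref{prop:plane} (we have $K\neq K'$ by nontriviality), and Proposition \ref{prop:sphere} provides $L$. Since $J(L)$ is nontrivial, $L$ remains nonempty once its entries equal to $1$ are deleted. We conclude by \eqref{eq:parent}.
\end{proof}

The next corollary is not needed for Theorem \ref{thm:main}. It serves to make the parameters explicit.

\begin{corollary}[\textbf{Finite generation}]
For a nontrivial group $J\binom K{K'}$, the following are equivalent:
\begin{enumerate}[(a)]
\item it is finitely generated;
\item it has finite index in $J(K)$;
\item either at most two entries of $K'$ exceed $1$, or those which do form, up to order, one of the triples $(2,2,l)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$.
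\end{enumerate}
\end{corollary}
\begin{proof}
The index in (b) is $[G:H]$, and (b) implies (a) by Schreier's lemma. If at most two entries of $K'$ exceed $1$, then $G/H$ is finite abelian and all three conditions hold. Otherwise, Propositions \ref{prop:plane} and \ref{prop:sphere} show that (a) and (b) are equivalent to the finiteness of $\Gamma$. If $|\Gamma|=D<\infty$, the equality $\chi(X)=D\chi(\Sigma)$ of Euler characteristics reads
\[\sum_{i=1}^p\Big(1-\frac1{k_i'}\Big)=2-\frac2D.\]
This leaves only the triples in (c), with $D=2l,12,24,60$ respectively. Conversely, for these triples $\Gamma$ is the dihedral, tetrahedral, octahedral or icosahedral rotation group \cite[Section 6.4]{CM}.
\end{proof}

Let $K_0$ be a tuple of length $p\geqslant0$, and let $(\nu_1,\nu_2,\nu_3)$ be one of these triples. For $a,b,c\geqslant2$, Proposition \ref{prop:sphere} and \eqref{eq:parent} give
\[J\jg{K_0&\nu_1a&\nu_2b&\nu_3c\\p\cdot1&\nu_1&\nu_2&\nu_3}\riso\B(N,N;L)\]
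with the following values. Together with Theorem \ref{thm:embedding}, this is \cite[Theorem 5.2]{GH}.
\[\begin{array}{c|c|c}
(\nu_1,\nu_2,\nu_3)&N&L\\\hline
(2,2,l)&2lp+2l+2&(2l\cdot K_0,\ l\cdot a,\ l\cdot b,\ 2\cdot c)\\
(2,3,3)&12p+14&(12\cdot K_0,\ 6\cdot a,\ 4\cdot b,\ 4\cdot c)\\
(2,3,4)&24p+26&(24\cdot K_0,\ 12\cdot a,\ 8\cdot b,\ 6\cdot c)\\
(2,3,5)&60p+62&(60\cdot K_0,\ 30\cdot a,\ 20\cdot b,\ 12\cdot c)
\end{array}\]

\section{Torus necklaces}\label{sec:links}

In this section we fix positive integers $n,m$ with gcd $d$.

\subsection{Reminders on torus necklaces}\label{sec:reminders_links}
In $\mathbb S^3=\{(u,v)\in\C^2:|u|^2+|v|^2=2\}$, consider the torus link
\[L(n,m):=\{|u|=|v|=1,\ u^n=v^m\}\]
and the core circles $O_*:=\{u=0\}$ and $O^*:=\{v=0\}$ of the two solid tori bounded by $\{|u|=|v|\}$. Adding $O_*$, $O^*$ or both to $L(n,m)$ gives the links $L_*(n,m)$, $L^*(n,m)$ and $L_*^*(n,m)$. The links of these four kinds are the \emph{torus necklaces} \cite{H3}.

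To form a \emph{torsion quotient} of a link, one chooses for each component a meridian $\mu$ and an exponent $k\in\N_{\geqslant2}\cup\{\infty\}$, and one imposes the relations $\mu^k=1$ in the link group. Its \emph{reflections} are the nontrivial powers of the conjugates of the meridians.

\subsection{Torsion quotients of torus necklaces}

\begin{proposition}[\textbf{Link groups}]\label{prop:link}
The group of $L_*^*(n,m)$ is isomorphic to $\B_*^*(n,m)$. Under this isomorphism $x_1,\dots,x_d$ are meridians of the $d$ components of $L(n,m)$, while $y$ and $z$ are meridians of $O_*$ and $O^*$.
\end{proposition}
\begin{proof}
The coordinates $(\alpha,\beta,t):=(\frac{\arg u}{2\pi},\frac{\arg v}{2\pi},\log|u/v|)$ identify $\mathbb S^3\setminus(O_*\cup O^*)$ with $(\R/\Z)^2\times\R$. So $E:=\mathbb S^3\setminus L_*^*(n,m)$ has a regular covering $Y$ with deck group $\Z^2$, namely the complement in $\R^3$ of the parallel lines
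\[\Lambda_i:=\{t=0,\ n\alpha-m\beta=i\}\qquad(i\in\Z).\]
The projection $(\alpha,\beta,t)\mapsto(n\alpha-m\beta,t)$ is a homotopy equivalence from $Y$ to $\R^2\setminus(\Z\times\{0\})$. We take a base point over $(\frac12,1)$ and compose paths from left to right. Then $\pi_1(Y)$ is the free group $\Phi$, where $e_i$ is the meridian of $\Lambda_i$ whose projection crosses the horizontal axis just twice, first downwards at $i+\frac12$ and then upwards at $i-\frac12$.

Let $\delta$ and $z$ be the loops of $E$ at height $t=1$ along which $\alpha$, respectively $\beta$, increases by $1$. They commute and map to a basis of the deck group, so $\pi_1(E)=\Phi\rtimes\langle\delta,z\rangle$. The corresponding translations preserve the contractible half-space $\{t>0\}$, and they send $\Lambda_i$ to $\Lambda_{i+n}$ and to $\Lambda_{i-m}$. Thus $\delta e_i\delta^{-1}=e_{i+n}$ and $ze_iz^{-1}=e_{i-m}$, and Proposition \ref{prop:shift} identifies $\pi_1(E)$ with $\B_*^*(n,m)$.

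The element $x_i$ is conjugate to $e_i$, and $\Lambda_1,\dots,\Lambda_d$ represent the orbits of lines under the deck group, that is, the components of $L(n,m)$. Pushing $z$ towards $t=+\infty$ shows that it is a meridian of $O^*$. Finally, the lift of $y=(e_n\cdots e_1)^{-1}\delta$ is homotopic to a path whose projection goes down at $\frac12$, stays below the axis, and comes up at $n+\frac12$. Hence $y$ is freely homotopic to a loop in the direction of $\alpha$ at a height $t<0$, which is a meridian of $O_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Family (i) is contained in (iii) by Theorem \ref{thm:converse}. Family (iii) is contained in (ii) by Corollary \ref{cor:reduced}; the reduced group appearing there is nontrivial because it contains $s_1$, which survives in the abelianization of the parent group. A reduced $J$-group is normal in its finitely generated parent group with finite abelian quotient, so it is finitely generated. Thus (ii) is contained in (i).

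By van Kampen's theorem, deleting a component from a link kills its meridian in the link group. Proposition \ref{prop:link} therefore shows that the torsion quotients of the four necklaces with parameters $n,m$ are the groups $\B_*^*(n,m;K,b,c)$, with the same reflections. Here $b=1$ exactly when $O_*$ is absent, and $c=1$ exactly when $O^*$ is absent. Hence (iii) and (iv) coincide.
\end{proof}

\end{document}
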